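# A one-page proof that SDA does not solve approximate graph homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardo and Živný proved that SDA, a relaxation combining semidefinite programming with linear equations over the integers, does not solve any nontrivial approximate graph homomorphism problem. Their proof uses association schemes, Eberlein polynomials and the Lovász–Kneser theorem. We give a short, self-contained proof that uses none of these. The fooling instances are shift graphs, the semidefinite solution is a sum of two Kronecker products, and the integer solution is an alternating sum around an odd cycle.

## 1. The theorem

All graphs are finite, and an undirected edge is regarded as two opposite directed edges. We write $X\to A$ if there is a homomorphism from $X$ to $A$.

We use the definition of SDA from [CZ, Section 2]. For digraphs $X$ and $A$, the unknowns are:

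- vectors $\lambda_{x,a}\in\mathbb R^{|V(X)||V(A)|}$ and integers $\mu_{x,a}$, for $x\in V(X)$ and $a\in V(A)$;
- integers $\mu_{xy,ab}$, for $(x,y)\in E(X)$ and $(a,b)\in E(A)$.

SDA *accepts* $(X,A)$ if these can be chosen so that the following hold for all applicable indices.

- **(S1)** $\lambda_{x,a}\cdot\lambda_{y,b}\ge 0$.
- **(S2)** $\lambda_{x,a}\cdot\lambda_{x,b}=0$ if $a\ne b$.
- **(S3)** $\lambda_{x,a}\cdot\lambda_{y,b}=0$ if $(x,y)\in E(X)$ and $(a,b)\notin E(A)$.
- **(S4)** $\sum_{a,b}\lambda_{x,a}\cdot\lambda_{y,b}=1$.
- **(A1)** $\sum_a\mu_{x,a}=1$.
- **(A2)** $\sum_{b:(a,b)\in E(A)}\mu_{xy,ab}=\mu_{x,a}$ and $\sum_{a:(a,b)\in E(A)}\mu_{xy,ab}=\mu_{y,b}$.
- **(R)** If $\mu_{x,a}\neq0$ then $\lambda_{x,a}\ne0$, and if $\mu_{xy,ab}\ne0$ then $\lambda_{x,a}\cdot\lambda_{y,b}\ne0$.

Conditions (S1)–(S4) alone define the relaxation SDP. For $A\to B$, we say that SDA *solves* $\mathrm{PCSP}(A,B)$ if $X\to B$ whenever SDA accepts $(X,A)$.

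**Theorem** (Ciardo and Živný [CZ, Theorem 1])**.** *Let $A,B$ be non-bipartite loopless undirected graphs with $A\to B$. Then SDA does not solve $\mathrm{PCSP}(A,B)$.*

### Previous work

The only earlier proof I know is that of [CZ]. It reduces the semidefinite program by symmetry, using the spectral theory of association schemes, and takes Kneser graphs as instances. Positive semidefiniteness is checked through Delsarte's character table of the Johnson scheme, generating functions for Eberlein polynomials, and the Perron–Frobenius theorem. The chromatic number of the instances comes from Lovász's topological solution of Kneser's conjecture [L].

More is known when $A$ and $B$ are cliques. There are lower bounds against vector colouring [KMS], the BLP+AIP hierarchy [CZ2] and cohomological consistency [CGP]. For a restricted range of colours, there are also lower bounds against the SDP+AIP hierarchy [CNP]. A recent preprint [O] announces that colouring 3-colourable graphs with any constant number of colours is NP-hard. These statements do not cover the case where $A$ is a long odd cycle, which the theorem requires.

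### What is new

The contribution is an elementary proof of the full theorem, directly from the definition above. It differs from [CZ] in two ways.

1. **Shift graphs replace Kneser graphs.** Alternating sums of basis vectors give shift graphs exactly the geometry that SDA needs. Their chromatic number is bounded below by a short induction, so no topology is involved.
2. **One matrix identity replaces the association schemes.** The identity needs no symmetry of the instance, which is what allows the use of shift graphs.

The only outside facts used are the eigenvalues of a cycle, the equivalence of positive semidefinite matrices and Gram matrices, and their closure under sums and Kronecker products.

The ingredients have precedents. Shift graphs are due to Erdős and Hajnal [EH], and the induction is the classical arc-colouring argument [HE], which is also used for approximate colouring in [CZ2]. Placing a fixed coefficient pattern along an increasing tuple is an idea I take from Matoušek and Rödl [MR]. Formula (1) below is an odd-cycle instance of a construction of Cubitt et al. [CMRSSW, proof of Theorem 6]. The alternating integer weights appear in [CZ, Section 6]. Everything needed from these sources is proved here.

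## 2. The proof

For $0\le\rho\le1$, a *$\rho$-representation* of a graph $X$ is a family of unit vectors $(v_x)_{x\in V(X)}$ such that
$$v_x\cdot v_y\ge-\rho\quad\text{for all }x,y,\qquad\text{with equality whenever }(x,y)\in E(X).$$
This is the kind of vector colouring that defines Szegedy's variant of the Lovász number; see [CMRSSW].

**Lemma 1.** *For every integer $k\ge2$, there are graphs of arbitrarily large chromatic number that have a $(1-\frac1k)$-representation.*

*Proof.* Let $N>k$. For $1\le j\le k$, the vertices of the *shift graph* $S_j$ are the strictly increasing $j$-tuples from $\{1,\dots,N\}$. Its edges join $(z_1,\dots,z_j)$ to $(z_2,\dots,z_{j+1})$ whenever $z_1<\dots<z_{j+1}$. We show that $S_k$ has both properties as $N$ grows.

*Representation.* For a vertex $x=(x_1,\dots,x_k)$, define the unit vector
$$v_x=\frac1{\sqrt k}\sum_{i=1}^k(-1)^i e_{x_i}\in\mathbb R^N .$$
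Distinct tuples $x,y$ share at most $k-1$ entries, and each shared entry contributes $\pm\frac1k$ to $v_x\cdot v_y$. Hence $v_x\cdot v_y\ge-\frac{k-1}k$. Adjacent tuples share exactly $k-1$ entries. Each of these moves by one position and so changes sign, which gives equality.

*Chromatic number.* Given a proper colouring $f$ of $S_{j+1}$, colour each vertex $x$ of $S_j$ by the set
$$F(x)=\{f(x_1,\dots,x_j,w): x_j<w\le N\}.$$
Consider an edge of $S_j$ with ends $x=(z_1,\dots,z_j)$ and $y=(z_2,\dots,z_{j+1})$, and put $z=(z_1,\dots,z_{j+1})$. Then $f(z)\in F(x)$. But $f(z)\notin F(y)$, because every extension $(y,w)$ is adjacent to $z$ in $S_{j+1}$. So $F$ is proper, and $\chi(S_{j+1})\ge\log_2\chi(S_j)$. Since $S_1$ is the complete graph on $N$ vertices, $\chi(S_k)$ tends to infinity with $N$. ∎

**Lemma 2.** *Suppose that the undirected graph $A$ contains a cycle of odd length $n\ge3$, and that $X$ has a $\rho$-representation with $\rho\ge\cos(\pi/n)$. Then SDA accepts $(X,A)$.*

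*Proof.* Label the cycle $0,1,\dots,n-1$, and let $C$ be its $n\times n$ adjacency matrix. Set to zero every unknown that involves a vertex of $A$ outside the cycle.

*The vectors.* The eigenvalues of $C$ are $2\cos(2\pi j/n)$ for $0\le j<n$. As $n$ is odd, they lie in $[-2\cos(\pi/n),2]$. So $2\rho I+C$ and $2I-C$ are positive semidefinite. Let $G=(v_x\cdot v_y)_{x,y}$ be the Gram matrix of the representation, and let $J$ be the all-ones matrix of the same size. Then
$$M=\frac{J\otimes(2\rho I+C)+G\otimes(2I-C)}{2n(1+\rho)}\tag{1}$$
is positive semidefinite. It is therefore the Gram matrix of vectors $\lambda_{x,a}\in\mathbb R^{|V(X)|n}\subseteq\mathbb R^{|V(X)||V(A)|}$. Its $(x,y)$ block is
$$(\lambda_{x,a}\cdot\lambda_{y,b})_{a,b}=\alpha_{xy}\,\frac In+(1-\alpha_{xy})\,\frac C{2n},\qquad\text{where }\ \alpha_{xy}=\frac{\rho+v_x\cdot v_y}{\rho+1}\in[0,1].\tag{2}$$
Both $I/n$ and $C/(2n)$ have nonnegative entries summing to 1, which gives (S1) and (S4). If $x=y$, then $\alpha_{xy}=1$ and the block is $I/n$, which gives (S2). If $(x,y)\in E(X)$, then $\alpha_{xy}=0$ and the block is $C/(2n)$, which gives (S3).

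*The integers.* For every $x$, put $\mu_{x,0}=1$ and $\mu_{x,a}=0$ for $a\neq0$. This gives (A1). For every $(x,y)\in E(X)$, go once around the cycle, alternating both direction and sign:
$$
\begin{array}{c|ccccccc}
(a,b)&(0,1)&(2,1)&(2,3)&(4,3)&\cdots&(n-1,n-2)&(n-1,0)\\ \hline
\mu_{xy,ab}&+1&-1&+1&-1&\cdots&-1&+1
\end{array}
$$
For $n=3$ the pairs are $(0,1),(2,1),(2,0)$. All other $\mu_{xy,ab}$ are zero.

Each nonzero vertex of the cycle occurs twice in the table, in the same coordinate and with opposite signs. The vertex $0$ occurs once in each coordinate, with sign $+1$. This gives (A2).

Finally, by (2) we have $\|\lambda_{x,0}\|^2=\frac1n$, and $\lambda_{x,a}\cdot\lambda_{y,b}=\frac1{2n}$ whenever $(x,y)\in E(X)$ and $(a,b)$ is an edge of the cycle. This gives (R). ∎

**Proof of the theorem.** Since $A$ is loopless and non-bipartite, it contains a cycle of odd length $n\geq 3$. Choose $k$ with $1-\frac1k\ge\cos(\pi/n)$. By Lemma 1, some graph $X$ with $\chi(X)>|V(B)|$ has a $(1-\frac1k)$-representation. By Lemma 2, SDA accepts $(X,A)$. Since $B$ is loopless, a homomorphism $X\to B$ would properly colour $X$ with $|V(B)|$ colours. Hence $X\not\to B$. ∎

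## 3. Two complements

Neither of the following is needed for the theorem.

### Lemma 2 is exact for odd cycles

**Proposition.** *For odd $n\ge3$ and any graph $X$, the following are equivalent:*

1. *SDA accepts $(X,C_n)$.*
2. *SDP accepts $(X,C_n)$.*
3. *$X$ has a $\cos(\pi/n)$-representation.*

*Proof.* Statement 1 implies 2 by definition, and 3 implies 1 by Lemma 2. Assume 2. Put $\theta=\pi-\pi/n$, which is a multiple of $2\pi/n$. The vectors $p_a=(\cos a\theta,\sin a\theta)$ form a $\cos(\pi/n)$-representation of $C_n$. Let $v_x=\sum_a\lambda_{x,a}\otimes p_a$, so that
$$v_x\cdot v_y=\sum_{a,b}(\lambda_{x,a}\cdot\lambda_{y,b})(p_a\cdot p_b).$$
By (S1) and (S4), this is a convex combination of the numbers $p_a\cdot p_b$, so it is at least $-\cos(\pi/n)$. By (S2) it equals $1$ when $x=y$, and by (S3) it equals $-\cos(\pi/n)$ on edges. ∎

### Smaller instances

The theorem makes no claim about the size of $X$, and the shift graphs above have tower-type size. If one is willing to cite the Lovász–Kneser theorem, Lemma 2 also recovers the smaller Kneser instances of [CZ].

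For $s>2t$, the Kneser graph has the $t$-subsets of $\{1,\dots,s\}$ as vertices, with disjoint sets adjacent. Its chromatic number is $s-2t+2$ [L]. Normalising the centred indicator vectors $\mathbf 1_x-\frac ts\mathbf 1$ gives
$$v_x\cdot v_y=\frac{|x\cap y|-t^2/s}{t-t^2/s},$$
so they form a $\frac t{s-t}$-representation.

Let $c=|V(B)|$ and $k=n^2$. This $k$ is large enough, because $1-\cos(\pi/n)=2\sin^2\frac{\pi}{2n}\ge 2/n^2$. Taking $t=(k-1)c$ and $s=(2k-1)c$ gives $\frac t{s-t}=1-\frac1k$. The resulting graph is accepted by SDA, has chromatic number $c+2$, and has at most $4^{n^2c}$ vertices. For Kneser graphs $\alpha_{xy}=|x\cap y|/t$, so (1) is the matrix whose positive semidefiniteness is established in [CZ] through the Johnson scheme.
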